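# A short proof of the cover time theorem for random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Frieze determined the cover time of the random digraph $D_{n,p}$ for all $p$ above the strong connectivity threshold. We give a short proof over the same range. It counts the distinct arcs used by the walk, and needs no mixing time, return probabilities or analysis of neighbourhoods. An independent appendix gives a short proof of their pointwise estimate for the stationary distribution, with a small correction.

## 1. Introduction

The random digraph $D=D_{n,p}$ has vertex set $V=[n]$ and contains each arc $(u,v)$, $u\ne v$, independently with probability $p$. Let $\tau$ be the time at which simple random walk on $D$ has visited every vertex. The *cover time* is $C_D=\max_x\mathbf E_x\tau$. We write whp for "with probability $1-o(1)$".

**Theorem 1** (Cooper and Frieze [3]). *Let $np=d\log n$, where $d=d(n)$ satisfies $np-\log n\to\infty$. Then whp*
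$$C_D\sim d\log\Big(\frac d{d-1}\Big)\,n\log n .$$

**Previous work.** The proof in [3] first estimates every stationary probability $\pi_v$ by classifying walks through breadth-first trees, in three ranges of $p$. It then bounds the mixing time and return probabilities and applies the first visit time lemma. Its lower bound also needs a perturbation analysis of the chain with two vertices merged.

I know of no other proof of Theorem 1. Manzo, Quattropani and Scoppola [7] simplified the first visit time lemma, but applying it still requires estimates of mixing and of $\pi$. Caputo and Quattropani [2] treated the directed configuration model with that lemma. Van Belle and Klimovsky [9] obtained hitting time asymptotics for $D_{n,p}$ when $np\gg\log n$, relying on [3] for the pointwise uniformity of $\pi$.

**What is new.** Sections 2–6 prove Theorem 1 in full, from three observations.

1. An arc used for the first time has an essentially uniform head. So the walk covers $V$ when it has used about $n\log n$ *distinct arcs*, a fraction $1/d$ of the $m\approx dn\log n$ arcs.
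2. Collecting this fraction by uniform sampling takes time $m\log\frac d{d-1}$. By convexity the walk cannot be faster. This is the lower bound.
3. The walk achieves this speed if all but about $n/\log n$ vertices get their fair share of visits. Since exceptions are allowed, two averages suffice: the mean square deviation of $\pi$, and Kemeny's constant. Both follow from counting trees.

Exposing the graph along the walk is a familiar device [1, 4], as are the stacks of Section 6 [10]. Second moments of arborescence counts were computed for random Eulerian digraphs in [5]. The resemblance of the set of used edges to a random graph is the theme of [6].

## 2. Notation and classical facts

Put
$$\lambda=np=\log n+\gamma,\qquad t_*=n\lambda\log(\lambda/\gamma),\qquad \omega=\sqrt{\min(\gamma,\log n)}\to\infty .$$
Theorem 1 says that $C_D\sim t_*$. We have $t_*\ge n\log n$, and $t_*\sim n\log n$ if $d\to\infty$. Since $\log(\lambda/\gamma)\ge\log(1+\omega^2/\gamma)\ge\omega^2/(2\gamma)$,
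$$\log\frac{\lambda+O(\omega)}{\gamma+O(\omega)}=\log\frac\lambda\gamma+O\Big(\frac\omega\gamma\Big)\sim\log\frac\lambda\gamma. \tag{1}$$

The function $k\mapsto n^{k/n}/k$ is log-convex, hence at most 2 on $[1,n]$. Therefore
$$\binom nk e^{-pk(n-k)}\le\big(2e^{1-\gamma/2}\big)^k\qquad(1\le k\le n/2). \tag{2}$$
A union bound over cuts shows that $D$ is strongly connected whp. Quantities defined only in that case may be given arbitrary values otherwise.

Let $d_w$ be the out-degree of $w$, and let $P$ be the transition matrix. If $d_w=0$, take $P(w,\cdot)$ uniform on $V\setminus\{w\}$. The rows of $P$ are independent, and the law of row $w$ is invariant under permutations of $V\setminus\{w\}$.

We use $\mathbf P_x,\mathbf E_x$ for the walk from $x$ on a fixed digraph, and $\mathbb P,\mathbb E$ when $D$ is random too. "Whp" refers to $\mathbb P$. The notation $Y=O_{\mathbb P}(a_n)$ means that $Y/a_n$ is bounded in probability.

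We use three classical identities. The first two hold for every finite irreducible chain. Let $\tau_v\ge0$ be the hitting time of $v$. Trees are directed towards their roots, and the weight of a forest is the product of $P(u,w)$ over its arcs.

**Tree formulas** [8, Theorem 1.1 and Corollary 1.4]. Let $Z_v$ be the total weight of the spanning trees rooted at $v$. Let $W$ be the total weight of the spanning forests with two rooted trees. Then, for all $v$ and $x$,
$$\pi_v=\frac{Z_v}{\sum_uZ_u},\qquad K:=\sum_v\pi_v\mathbf E_x\tau_v=\frac W{\sum_uZ_u}. \tag{3}$$
In particular, *Kemeny's constant* $K$ does not depend on $x$.

**Kac's formula.** The return time $R$ of the chain started at $v$ satisfies $\pi_v\mathbf P_v(R>i)=\mathbf P_\pi(\tau_v=i)$ for $i\ge0$. Summing with weights $1$ and $2i+1$ gives
$$\pi_v\mathbf E_vR=1,\qquad \pi_v\mathbf E_vR^2=2\mathbf E_\pi\tau_v+1. \tag{4}$$

**Cayley's formula.** There are $(n-1)n^{n-2}$ forests on $V$ with two rooted trees. Also, suppose a spanning forest consists of a tree of size $s$ rooted at $v$ and $r$ other rooted trees. The number of ways to complete it to a tree rooted at $v$, by adding an arc out of each other root, is
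$$s\,n^{r-1}. \tag{5}$$
Indeed, if the other trees have sizes $s_1,\dots,s_r$, contracting the trees and applying the matrix-tree theorem gives $\det(n\delta_{ij}-s_j)=n^{r-1}(n-\sum_js_j)$.

## 3. New arcs are coupons

Let $N(t)$ be the number of distinct arcs used in the first $t$ steps.

**Lemma 2.** *For the walk from a fixed vertex, whp:*

- (a) $N(\tau)<n\log n+\omega n$;
- (b) $\tau\ge n\log n-\omega n$;
- (c) $N(\tau)\ge n\log n-\omega n$, *provided that* $\lambda\le\log^2n$.

*Proof.* Condition on the out-degrees, which whp are all positive, and on the trajectory so far. This trajectory has the same probability in every digraph with these degrees that contains its arcs.

Suppose the walk is at $w$, has used $a$ arcs out of $w$, and has $j$ vertices left to visit. The heads of the other $d_w-a$ arcs out of $w$ then form a uniform subset of the $n-1-a$ remaining candidates. All $j$ unvisited vertices are candidates. So, given that the next step uses a new arc, it finds a new vertex with probability
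$$\frac j{n-1-a}\ge\frac jn .$$
If $\lambda\le\log^2n$, then whp all out-degrees are below $\sqrt n-1$, and this probability is at most $j/n'$, where $n'=n-\sqrt n$. Without conditioning on a new arc, the probability is, for every $\lambda$,
$$\frac{d_w-a}{d_w}\cdot\frac j{n-1-a}\le\frac j{n-1}\le\frac j{n'}.$$

Thus, outside the event that $D$ is not strongly connected, we can couple $N(\tau)$ below a sum of independent geometric variables with success probabilities $j/n$, $1\le j<n$. Likewise we can couple $\tau$, and in case (c) also $N(\tau)$, above such a sum with probabilities $j/n'$, $1\le j\le n/2$. Both sums have mean $n\log n+O(n)$ and variance $O(n^2)$. Apply Chebyshev's inequality. ∎

## 4. The lower bound

Fix a strongly connected $D$ with $m$ arcs, and start the walk at vertex 1. When the walk leaves $w$ by a new arc, charge it $d_w/r$, where $r$ is the number of unused arcs out of $w$ just before the step. Other steps are free. A new arc is taken with probability $r/d_w$, so each step has conditional expected charge at most 1. The total charge $Q$ up to time $\tau$ therefore satisfies
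$$\mathbf E_1Q\le\mathbf E_1\tau\le C_D.$$

Let $r_w$ be the number of arcs out of $w$ still unused at time $\tau$, so that $\sum_wr_w=m-N(\tau)$. By Jensen's inequality with weights $d_w/m$,
$$Q=\sum_wd_w\sum_{r_w<r\le d_w}\frac1r\ \ge\ \sum_wd_w\log\frac{d_w}{r_w+1}\ \ge\ m\log\frac m{m-N(\tau)+n}.$$

Now let $D$ be random. Whp $|m-n\lambda|\le\omega n$. If $\lambda\le\log^2n$, Lemma 2(c) and (1) give $Q\ge(1-o(1))t_*$ whp. If $\lambda>\log^2n$, Lemma 2(b) gives $\tau\ge(1-o(1))t_*$ whp. In either case, by Markov's inequality, whp $D$ is such that the bound holds with $\mathbf P_1$-probability $1-o(1)$. Taking expectations gives
$$C_D\ge(1-o(1))t_*\quad\text{whp}.$$

## 5. Most vertices get their share of visits

**Lemma 3.** $\sum_v(n\pi_v-1)^2=O_{\mathbb P}(n/\lambda)$ *and* $K=O_{\mathbb P}(n)$.

*Proof.* Fix $v$. Given $D$, choose $f(w)$ with law $P(w,\cdot)$, independently for each $w\ne v$. Then $Z_v$ is the conditional probability that the arcs $(w,f(w))$ form a tree rooted at $v$. Under $\mathbb P$, the $f(w)$ are independent and uniform on $V\setminus\{w\}$. So by (5),
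$$\mu:=\mathbb EZ_v=\frac1n\Big(\frac n{n-1}\Big)^{n-1}.$$

Let $g$ be a second copy of $f$, independent of $f$ given $D$. Then $\mathbb EZ_v^2$ is the probability that both are trees. Under $\mathbb P$, the pairs $(f(w),g(w))$ are independent. The law of each pair is invariant under permutations of $V\setminus\{w\}$, so it is determined by $\mathbb P(f(w)=g(w))$. Moreover,
$$\frac1{n-1}\le\mathbb P\big(f(w)=g(w)\big)\le\mathbb E\frac2{d_w+1}\le\frac2\lambda .$$
We may therefore generate the pairs as follows, for some $0\le\theta\le2/\lambda$. With probability $\theta$ the vertex $w$ is *tied*, and $f(w)=g(w)$ is uniform. Otherwise $f(w)$ and $g(w)$ are independent and uniform.

Condition on the tied vertices and their arcs. Now $f$ and $g$ are independent. Let $S$ be the set of vertices, including $v$, that reach $v$ along tied arcs. If the tied arcs contain a cycle, neither map is a tree. Otherwise they form a forest with $r+1\le n$ trees, and by (5) each map is a tree with probability
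$$\frac{|S|\,n^{r-1}}{(n-1)^r}\le\mu|S|.$$
Hence $\mathbb EZ_v^2\le\mu^2\,\mathbb E|S|^2$.

For an ordered pair $a,b\in S$, let $c$ be the first common vertex of their paths to $v$. This gives three arc-disjoint tied paths, $a\to c$, $b\to c$ and $c\to v$. For given lengths $i,j,k\ge0$ there are at most $(n-1)^{i+j+k}$ such configurations. Each occurs with probability $(\theta/(n-1))^{i+j+k}$. So
$$\mathbb E|S|^2\le(1-\theta)^{-3}=1+O(1/\lambda).$$

Thus $Y_v=Z_v/\mu$ satisfies $\mathbb E(Y_v-1)^2=O(1/\lambda)$. In particular, the average $\bar Y$ of the $Y_v$ is at least $1/2$ whp. In that case (3) gives
$$\sum_v(n\pi_v-1)^2=\bar Y^{-2}\sum_v(Y_v-\bar Y)^2\le4\sum_v(Y_v-1)^2=O_{\mathbb P}(n/\lambda).$$
In the same case $\sum_vZ_v=n\mu\bar Y\ge1/2$, so $K\le2W$. Finally, by independence of the rows,
$$\mathbb EW=\frac{(n-1)n^{n-2}}{(n-1)^{n-2}}\le en.\qquad∎$$

Let $L_w(t)$ be the number of visits to $w$ at times $0,\dots,t-1$.

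**Lemma 4.** *For any finite irreducible chain, any $x$, any $T>0$, $0<\varepsilon<1$ and integer $t\ge(1+2\varepsilon)T$,*
$$\sum_w\pi_w\,\mathbf P_x\big(L_w(t)\le\pi_wT\big)\le\frac{3K+1}{\varepsilon^2T}.$$

*Proof.* Let $k=\lfloor\pi_wT\rfloor$. Visit number $k+1$ to $w$ occurs at time $\tau_w+R_1+\dots+R_k$, where the $R_i$ are independent return times. If $L_w(t)\le\pi_wT$, this time is at least $t$. By (4), $\sum_iR_i$ has mean at most $T$ and variance at most $T(2\mathbf E_\pi\tau_w+1)$. The inequalities of Markov and Chebyshev give
$$\mathbf P_x\big(L_w(t)\le\pi_wT\big)\le\frac{\mathbf E_x\tau_w}{\varepsilon T}+\frac{2\mathbf E_\pi\tau_w+1}{\varepsilon^2T}.$$
Multiply by $\pi_w$ and sum. ∎

## 6. The upper bound

Fix $0<\varepsilon<1/2$. Implied constants in this section may depend on $\varepsilon$. Put
$$\sigma=\log\frac\lambda{\gamma-2\omega},\qquad T=\frac{1+\varepsilon}{1-\varepsilon}\,n\lambda\sigma,\qquad t=\lceil(1+2\varepsilon)T\rceil .$$
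Then $\lambda\sigma\ge\log n$, and $n\lambda\sigma\sim t_*$ by (1).

**Step 1: from a fixed start, $\tau\le t$ whp.** Given $D$, place at each vertex an infinite stack of independent uniform out-arcs. On its $i$th departure from $w$, the walk uses the $i$th entry of the stack at $w$.

Independently, let $k_w$ be Poisson with mean $\sigma d_w$. Let $H$ consist of the arcs that appear among the first $k_w$ entries at $w$, for some $w$. By Poisson splitting, each arc of $D$ lies in $H$ independently with probability $1-e^{-\sigma}$. So $H$ is distributed as $D_{n,p'}$, where
$$np'=\lambda(1-e^{-\sigma})=\log n+2\omega .$$
By Chernoff's bound, whp $H$ has at least $n\log n+\frac32\omega n$ arcs and maximum out-degree $O(\log n)$.

Call $w$ *neglected* if $L_w(t)<k_w$. By time $t$ the walk has used every arc of $H$ whose tail is not neglected. By the choice of $T$, a neglected vertex satisfies at least one of the following:

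1. $k_w>(1+\varepsilon)\lambda\sigma$;
2. $\pi_w<(1-\varepsilon)/n$;
3. $\pi_w\ge(1-\varepsilon)/n$ and $L_w(t)\le\pi_wT$.

Each condition holds for $O_{\mathbb P}(n/\log n)$ vertices. For the first, $k_w$ has mean at most $\lambda\sigma$ and variance at most $\lambda\sigma+\lambda\sigma^2$, so Chebyshev's inequality bounds its probability by $O(1/\log n)$. For the second, use Lemma 3. For the third, Lemma 4 bounds the expected number given $D$ by $O(n(K+1)/T)$, which is $O_{\mathbb P}(n/\log n)$ by Lemma 3.

So only $O_{\mathbb P}(n)$ arcs of $H$ are unused at time $t$, and whp $N(t)\ge n\log n+\omega n$. By Lemma 2(a), whp $N(t)>N(\tau)$, and hence $\tau\le t$.

**Step 2: the expectation from the worst start.** Call $z$ *good* if $\mathbf P_z(\tau>t)\le\varepsilon$ and $\pi_z\ge1/(2n)$. By Step 1, symmetry and Markov's inequality, whp only $o(n)$ vertices fail the first condition. By Lemma 3, the same is true of the second. So whp the good vertices have total $\pi$-measure at least $1/4$. By the definition of $K$, for every $x$ there is then a good $z$ with $\mathbf E_x\tau_z\le4K$.

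From $x$, wait until the walk hits this $z$, and run it for $t$ more steps. With probability at least $1-\varepsilon$ it has covered $V$. Otherwise the expected remaining time is at most $C_D$, which is finite. Therefore
$$C_D\le4K+t+\varepsilon C_D .$$
Since $K=O_{\mathbb P}(n)$ and $t_*\ge n\log n$, whp
$$C_D\le(1+o(1))\frac{(1+\varepsilon)(1+2\varepsilon)}{(1-\varepsilon)^2}\,t_* .$$
As $\varepsilon$ is arbitrary, this and Section 4 prove Theorem 1. ∎

## Appendix. The stationary distribution at every vertex

Nothing here is needed for Theorem 1. For completeness we also reprove the pointwise estimate on which the original proof rests. Let $d_v^-$ be the in-degree of $v$, and let $\varsigma_v=\max_{w\to v}d_w^-/d_w$.

**Theorem 5.** *If $np-\log n\to\infty$, then whp, uniformly in $v$,*
$$\pi_v\sim\frac1n\sum_{w\to v}\frac1{d_w}\sim\frac{d_v^-+\varsigma_v-1}{n(n-1)p}.$$

Theorem 2 of [3], in its arXiv version, omits the $-1$. This matters only at vertices of bounded in-degree, which do occur, for example when $\gamma=\frac12\log\log n$.

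The proof uses a Cheeger-type argument: under expansion, an almost stationary vector is close to the stationary one.

**Lemma 6.** *Let $P$ be irreducible on $n$ states, and let $\phi$ be a positive row vector with $\|\phi\|_\infty=O(1)$. Suppose that*
$$\|\phi P-\phi\|_\infty\le\eta,\qquad \sum_{w\notin S}\phi(w)P(w,S)\ge\alpha|S|\quad\text{whenever }|S|\le n/2,$$
*where $0<\alpha\le1$ and $0<\eta=o(\alpha^2/\log n)$. Then $\pi_v\sim\phi(v)/\|\phi\|_1$ uniformly in $v$.*

*Proof.* Let $h=\pi/\phi$. For $a>0$, let $S$ be $\{h\ge a\}$ or $\{h\le a\}$, and suppose that $0<|S|\le n/2$. For $\nu=\pi-a\phi$,
$$\sum_{w\in S}\nu(w)P(w,S^c)-\sum_{w\notin S}\nu(w)P(w,S)=(\nu-\nu P)(S)=a(\phi P-\phi)(S).$$
All contributions to the left side have the same sign. Hence
$$\sum_{w\notin S}|h(w)-a|\,\phi(w)P(w,S)\le a\eta|S|.$$

Put $\delta=2\eta/\alpha$. Vertices with $|h(w)-a|>\delta a$ contribute at most $\alpha|S|/2$ to the sum in the hypothesis. So $\Omega(\alpha|S|)$ vertices outside $S$ have $|h(w)-a|\le\delta a$. Replacing $a$ by $(1-\delta)a$, respectively $(1+\delta)a$, therefore multiplies $|S|$ by $1+\Omega(\alpha)$.

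Start from $a=\max h$ and from $a=\min h$. After $r=O(\alpha^{-1}\log n)$ steps both sets have more than $n/2$ elements, so they meet. Thus $(1-\delta)^r\max h\le(1+\delta)^r\min h$, and $r\delta=o(1)$. ∎

*Proof of Theorem 5.* Put $\phi_j=\mathbf 1P^j$. Then $\|\phi_j\|_1=n$, and whp $\phi_1(v)=\sum_{w\to v}1/d_w$ for all $v$.

Suppose first that $\lambda\ge\log^4n$. By Chernoff's bound, whp all degrees are $\lambda(1+O(\log^{-3/2}n))$, and at least $\lambda|S|/4$ arcs enter each $S$ with $|S|\le n/2$. Lemma 6 with $\phi=\mathbf 1$ gives $\pi_v\sim1/n$, as required.

Now let $\lambda<\log^4n$ and fix a small $\varepsilon>0$. Call an in- or out-degree *unusual* if it lies outside $(1\pm\varepsilon)\lambda$, *low* if it is at most $\lambda/100$, and *tiny* if it is at most $\sqrt\lambda$. *Near* means within distance 100, ignoring directions. Whp the following hold for all $v$.

- **(A)** All degrees are $O(\lambda)$, and at least $|S|/\log\lambda$ arcs enter each $S$ with $|S|\le n/2$.
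- **(B)** The vertices near $v$ span at most one cycle of the underlying multigraph. Consequently each vertex has $O(1)$ directed walks of length at most 100 to $v$.
- **(C)** Among the in- and out-degrees near $v$, only $O_\varepsilon(1)$ are unusual and at most one is low. If one is tiny, no other is unusual.

For (A), the degree bound is Chernoff's. The number $B$ of arcs entering a given $k$-set satisfies
$$\mathbb P(B\le k/\log\lambda)\le e^k\,\mathbb E\lambda^{-B}\le e^{2k}e^{-pk(n-k)},$$
and we sum using (2).

A failure of (B) gives a subgraph of bounded size with more arcs than vertices. The expected number of these is $n^{-1+o(1)}$.

A failure of (C) is witnessed by degrees on a tree of bounded size, and the expected number of such trees is $n^{1+o(1)}$. Ignoring arcs within the tree's vertex set changes its degrees by $O(1)$ and makes them independent. Each is then unusual, low or tiny, up to this change, with probability at most $n^{-c(\varepsilon)}$, $n^{-0.9}$ or $n^{-1+o(1)}$ respectively, where $c(\varepsilon)>0$. A union bound gives (C).

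**Step 1: evaluating $\phi_j$.** By (A) and (C), $\Omega(d_v^-/\lambda)\le\phi_1(v)\le O(1)$.

Call an in-neighbour $w$ of $v$ *exceptional* if $d_w^-$, or the out-degree of an in-neighbour of $w$, is unusual. By (B) and (C) there are $O_\varepsilon(1)$ such $w$. For each of them, (C) shows that neither $d_w$ nor $d_v^-$ is tiny, and that at most one of the two is low. Hence $d_wd_v^-\ge\lambda^{3/2}/100$, and $1/d_w=o(\phi_1(v))$.

Both $\phi_1(w)$ and $d_w^-/\lambda$ are always $O(1)$, and they are $1+O(\varepsilon)$ unless $w$ is exceptional. As $\varepsilon$ is arbitrary,
$$\phi_2(v)=\sum_{w\to v}\frac{\phi_1(w)}{d_w}\sim\phi_1(v)\sim\frac1\lambda\sum_{w\to v}\frac{d_w^-}{d_w}.$$
The largest term of the last sum is $\varsigma_v$. By (A) and (C), the other $d_v^--1$ terms are $O(1)$. All but $O_\varepsilon(1)$ of them are $1+O(\varepsilon)$, with no exceptions if $d_v^-$ is tiny. Also, the relation $\phi_2\sim\phi_1$ is preserved under multiplication by $P$. So for each fixed $j\ge1$,
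$$\phi_j(v)\sim\phi_1(v)\sim(d_v^-+\varsigma_v-1)/\lambda. \tag{6}$$

**Step 2: $\phi_{60}$ is almost stationary.** Let $A\subseteq V$ contain each vertex with probability $\rho=\lambda^{-7}$, independently of everything else. Fix $v$, write $(X_i)$ for the walk, and set
$$g(w)=\mathbf P_w(X_{60}=v;\ X_0,\dots,X_{59}\notin A).$$
This function vanishes on $A$ and depends only on $A$ and the rows of $P$ outside $A$. Given these, the variables $(Pg)(u)$, $u\in A$, are independent, lie in $[0,\|g\|_\infty]$, and have mean $\|g\|_1/(n-1)$. By Bernstein's inequality and Chernoff's bound for $|A|$, with probability $1-O(n^{-5})$,
$$\sum_{u\in A}(Pg)(u)=\big(\rho+O(\rho^2)\big)\|g\|_1+O\big(\sqrt{\|g\|_1\|g\|_\infty}\,\log n\big). \tag{7}$$
By Markov's inequality, whp $D$ is such that, for every $v$, (7) fails with probability at most $n^{-3}$ over $A$. Fix such a $D$ satisfying (A)–(C), and average (7) over $A$. The failures contribute $O(n^{-2})$.

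Of two consecutive vertices on a walk, at most one has low out-degree. So by (B), all entries of $P^{60}$ and $P^{61}$ are $O(\lambda^{-30})$. Also $\|g\|_1\le\phi_{60}(v)=O(1)$. The last term of (7) is therefore $O(\rho^2)$. A given walk of bounded length avoids $A$ with probability $1-O(\rho)$, so the right side averages to $\rho\phi_{60}(v)+O(\rho^2)$.

On the left, a walk $x_0,\dots,x_{61}=v$ is counted when $x_0\in A$ and $x_1,\dots,x_{60}\notin A$. This has probability $\rho+O(\rho^2)$ unless $x_0\in\{x_1,\dots,x_{60}\}$. In that case $x_0$ lies on the unique cycle near $v$, which has length at most 60, so such walks have total weight $O(\lambda^{-30})$. The left side thus averages to $\rho\phi_{61}(v)+O(\rho^2)$. Hence
$$\|\phi_{60}P-\phi_{60}\|_\infty=O(\lambda^{-7}).$$

Finally, $\phi_{60}(w)/d_w=\Omega(\lambda^{-2})$ for every $w$. By (A), Lemma 6 applies to $\phi_{60}$ with $\alpha$ of order $1/(\lambda^2\log\lambda)$ and $\eta=O(\lambda^{-7})$. So $\pi_v\sim\phi_{60}(v)/n$, and (6) completes the proof. ∎
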